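\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Multi-Domain Spectral Method for Initial Data of Binaries with Non-Smooth Equations of State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a multi-domain spectral method for initial data of two corotating neutron stars, or of one such star and an excised black hole, and prove that its rapid convergence does not require a smooth equation of state. In the outer layers of each star the enthalpy serves as a coordinate. There the gravitational potentials are convergent series in iterated integrals of the equation of state, and these series determine the radial basis. With $N$ unknowns, the error is $O(\exp(-cN^{1/3}))$ for piecewise polytropes whose outermost index is rational, with or without density jumps. For an arbitrary real index it is $O(\exp(-c(N/\ln N)^{1/3}))$. If the equation of state is merely bounded and measurable outside the stellar core, the error is $O(N^{-c\ln N})$. The estimates hold near any non-degenerate solution for the fully discrete non-linear scheme, including the unknown stellar surfaces and the region out to spatial infinity. By contrast, the usual surface-fitted Chebyshev expansions converge at best algebraically for every polytrope of non-integer index.
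\end{abstract}

\section{Introduction}\label{s:intro}

Simulations of neutron star binaries and of mixed binaries use nuclear equations of state, given as piecewise polytropes or as tables. Their initial data are mostly computed with multi-domain spectral methods \cite{Gourgoulhon2001,Tichy2019,Papenfort2021,Rashti2024,Kuan2026}, which can be expected to converge geometrically if the solution is analytic in each closed subdomain. With this aim Ansorg \cite{Ansorg2007} designed a decomposition for all types of binaries, consisting of two conformally mapped vacuum subdomains and one surface-fitted subdomain for each star. He observed geometric convergence for two excised black holes. His coordinates were later applied to neutron stars in \cite{Tichy2009}.

For neutron stars there are three obstacles to analyticity.
\begin{enumerate}
\item The density of a polytrope of index $\nu$ vanishes like the $\nu$th power of the distance from the surface. The highly accurate method for single stars in \cite{AKM2003} therefore requires an integer index in the outermost layer. The regularization in \cite{BGM1998} removes finitely many singular terms and so raises the algebraic order. For spherical polytropes the singularity is analysed in \cite{Hunter2001,Boyd2011}.
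\item Every further irregularity of the equation of state produces an unknown interior surface on which the solution is not smooth. Reduced convergence is reported for piecewise polytropes in \cite{Dietrich2015}, and non-exponential convergence for a tabulated equation of state in \cite{Rashti2024}.
\item Logarithmic terms may occur at infinity. For puncture data they are known to limit the convergence of compactified expansions \cite{ABT2004,DeCeuster2026}.
\end{enumerate}

The method of this paper deals with all three. Let the energy density $\eps$ and the pressure $p$ be bounded measurable functions of the logarithmic enthalpy $H$. They vanish for $H<0$, and we assume them to be analytic near the values that $H$ takes in a core about the centre of each star. We distinguish three classes.
\begin{itemize}
\item[(I)] There are finitely many break points $0<h_1<h_2<\dots$. On $[0,h_1]$, $\eps$ and $p$ are analytic functions of $H^{1/q}$ for some integer $q\ge1$. On each further interval they are analytic in $H$, up to the end points. Jumps at the break points are allowed.
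\item[(II)] The same holds, except on the first interval. There $\eps$ and $p$ are analytic on $(0,h_1]$ and are given near $0$ by convergent power series in $H$ and $H^\nu$, for some real $\nu>0$.
\item[(III)] Nothing further is assumed.
\end{itemize}
Our main result, theorem \ref{t:main}, bounds the maximum error of the computed potentials, of their gradients and of the stellar surfaces by
\begin{equation}\label{e:rates}
\text{(I)}\;\; Ce^{-cN^{1/3}},\qquad
\text{(II)}\;\; Ce^{-c(N/\ln N)^{1/3}},\qquad
\text{(III)}\;\; Ce^{-c(\ln N)^2},
\end{equation}
where $N$ is the total number of unknowns. The first rate is that of a Chebyshev expansion of an analytic function on a cube. The last is still faster than every power of $N$. To our knowledge, no earlier method for this free boundary problem has been shown to converge faster than algebraically throughout any one of the three classes.

Several ingredients have a history. Enthalpy was used as the radial coordinate of spherical stars by Lindblom \cite{Lindblom1992}, and our mapping is a form of the partial hodograph transformation \cite{KN1977}. Koch and Nadirashvili \cite{KochNad} proved partial analyticity for elliptic systems, and analyticity of level sets for equations with rough non-linearities. Lemma \ref{l:tang} is a result of their type, proved by the parameter argument of \cite{Angenent1990}. Series of iterated integrals go back to Chen and Fliess \cite{Chen1957,Fliess1981}, and bases adapted to a coefficient that is rough in one direction appear in \cite{BCO1994}. Least-squares spectral elements on graded meshes are studied in \cite{Dutt2007}.

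We take the exact solution as given and do not prove its existence. We do not treat the velocity potential of irrotational stars, punctures or mass-shedding cusps. The results are analytical and refer to exact arithmetic; no computations are reported.

Section \ref{s:map} states the equations and introduces the mapping. In section \ref{s:exp} we derive the expansions in the various subdomains. The discrete scheme and its convergence are the subject of section \ref{s:scheme}. Section \ref{s:ex} contains examples and a comparison with the usual expansions.

We set $G$, the speed of light and an arbitrary length equal to one. The letters $c$ and $C$ denote positive constants which may depend on the solution and on the equation of state, but not on the resolution.

\section{The enthalpy coordinate mapping}\label{s:map}

We consider conformally flat, maximal Conformal Thin Sandwich data with conformal factor $\psi$, lapse $\alpha=\chi/\psi$ and corotating shift $\beta=B+\Omega\,e_z\times x$. With $(\LL B)_{ij}=\partial_iB_j+\partial_jB_i-\frac23\delta_{ij}\partial_kB_k$, the potentials $u=(\psi,\chi,B)$ satisfy \cite{Baumgarte1998,Gourgoulhon2001}
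\begin{equation}\label{e:field}
\begin{aligned}
\Delta\psi&=-\frac{\psi^7}{32\chi^2}|\LL B|^2-2\pi\psi^5E,\\
\Delta\chi&=\frac{7\psi^6}{32\chi}|\LL B|^2+2\pi\chi\psi^4(E+2S),\\
\Delta B+\tfrac13\nabla\operatorname{div}B&=\LL B\cdot\nabla\ln\frac{\chi}{\psi^7}+16\pi\psi^4\Gamma^2(\eps+p)\beta .
\end{aligned}
\end{equation}
We write the left hand sides as $Pu$. The operator $P$ is strongly elliptic. For a corotating star
\[
\Gamma^2=\frac{\alpha^2}{\alpha^2-\psi^4|\beta|^2},\qquad E=\Gamma^2(\eps+p)-p,\qquad S=(\Gamma^2-1)(\eps+p)+3p,
\]
and $\eps$ and $p$ are evaluated at
\begin{equation}\label{e:H}
H(x,u)=\mu-\tfrac12\ln\left(\alpha^2-\psi^4|\beta|^2\right),
\end{equation}
with one constant $\mu$ for each star. The vector $\lambda$ collects $\Omega$ and these constants. Equation \eqref{e:H} can be solved for $\chi$:
\begin{equation}\label{e:chi}
\chi=\psi\left(e^{2\mu-2H}+\psi^4|\beta|^2\right)^{1/2}.
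\end{equation}
A black hole is represented by an excised sphere with centre $x_c$, radius $\varrho$ and outward normal $\omega$. On it we impose the quasi-equilibrium conditions of \cite{Cook2004},
\begin{equation}\label{e:hor}
\beta=\frac{\chi}{\psi^3}\,\omega+\varpi\times(x-x_c),\qquad
\frac{4\,\partial_r\psi}{\psi}+\frac2\varrho+\frac{\psi^3}{2\chi}(\LL B)_{ij}\omega_i\omega_j=0,
\end{equation}
where $\varpi$ is a given vector. In addition a constant value is prescribed for $\chi$ or for $\partial_r\chi/\chi$.

Let $(u_*,\lambda_*)$ be the solution to be computed, and put $H_*(x)=H(x,u_*(x))$. We assume the following.
\begin{itemize}
\item[(A1)] Up to the excision sphere, $u_*$ lies in $W^{2,4}_{\rm loc}\subset C^1$ and $\psi,\chi>0$. At infinity $\nabla^k(u_*-u_\infty)=O(|x|^{-1-k})$ for $k\le2$, where $u_\infty=(1,1,0)$.
\item[(A2)] For each star there are a point $x_c$, an interval $I=[h_-,h_+]$ with $h_-<0<h_+$, and a positive $C^1$ function $r_*$ on $I\times S^2$ such that
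\[
H_*\big(x_c+r_*(h,\omega)\,\omega\big)=h,\qquad \partial_hr_*<0 .
\]
These surfaces sweep out the \emph{envelope}, which surrounds the \emph{core}. On the closed union of the two, $\alpha^2>\psi^4|\beta|^2$. This set is disjoint from the corresponding set, or the excised ball, of the companion, and there is no matter outside these sets. The functions $\eps$ and $p$ are analytic near the values of $H_*$ on the closed core.
\end{itemize}
Thus the envelope contains the stellar surface, a thin vacuum layer above it, and all levels at which the equation of state is irregular.

We want $H$ to be a coordinate in the middle of the envelope, while the subdomain boundaries stay fixed. Choose $\delta>0$ such that $h_-+2\delta<0<h_+-2\delta$ and such that $\eps,p$ are analytic on $[h_+-2\delta,h_++2\delta]$. The points $h_-+\delta$ and $h_+-\delta$ divide $I$ into three \emph{pieces}. Let $\kappa(h)$ be the $C^1$ function which is $1$ on the middle piece, cubic on the other two and $0$ outside $I$. Next choose a polynomial $r_0(h,\omega)$ that approximates $r_*$, for instance from an initial guess. It is chosen once and does not change with the resolution. The reference envelope consists of the points
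\[
\xi=x_c+r_0(h,\omega)\,\omega,\qquad (h,\omega)\in I\times S^2 .
\]
From now on, `envelope' and `core' refer to this reference geometry.

The unknown is a five-component function $w(\xi)$. It determines both a physical point $x$ and the potentials $u$ at that point, through
\begin{equation}\label{e:map}
\eta=H(\xi,w)-h,\qquad x=\xi+\kappa\eta\,\omega,\qquad H(x,u)=h+(1-\kappa)\eta .
\end{equation}
Here $u$ has the same components $\psi$ and $B$ as $w$, and its component $\chi$ follows from the last equation and \eqref{e:chi}. Where $\kappa=0$ we have $x=\xi$ and $u=w$, and we keep this identification outside the envelopes. Where $\kappa=1$ we have $H=h$ \emph{for every} $w$. In particular the stellar surface is always the coordinate surface $h=0$, and no surface shape condition is needed.

In the envelope, $D$ stands for the derivatives $\partial_h$ and $\omega\times\nabla_\omega$. We put
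\[
m_0=1,\qquad m_1=\eps(h),\qquad m_2=p(h).
\]

\begin{lemma}\label{l:map}
If $r_0$ is sufficiently close to $r_*$ in $C^1$, then $u_*$ is represented through \eqref{e:map} by a function $w_*\in W^{2,4}_{\rm loc}$ for which $\xi\mapsto x$ is a $C^1$ diffeomorphism. For $(w,\lambda)$ close to $(w_*,\lambda_*)$ in $C^1$, the equations \eqref{e:field} in the envelope read
\begin{equation}\label{e:F}
F[w]:=A(\xi,w,Dw)\,D^2w+\sum_{a=0}^2m_a(h)\,b_a(\xi,w,Dw)=0 .
\end{equation}
On each closed piece, $A$ and $b_a$ are analytic in all their arguments and in $\lambda$. In the coordinates $\xi$, the principal symbol at $w_*$ is that of $P$, pulled back by $\xi\mapsto x$ and multiplied from the right by a continuous invertible matrix $T$.
\end{lemma}

\begin{proof}
We have to solve
\begin{equation}\label{e:eta}
H_*(\xi+\kappa\eta\omega)-h-(1-\kappa)\eta=0
\end{equation}
for $\eta$. At $\eta=0$ the left hand side is small in $C^1$. Its $\eta$-derivative $\kappa\,\partial_rH_*-(1-\kappa)$ is negative and bounded away from zero, by (A2). Hence there is a unique small solution $\eta$, and it is small in $C^1$. In particular $|\eta|<\delta$, and $\xi\mapsto x$ is a diffeomorphism. Mollifying $H_*$ and differentiating \eqref{e:eta} twice shows that $\eta\in W^{2,4}$. The same argument applies to $u_*\circ x$. We take the components $\psi,B$ of $w_*$ from $u_*\circ x$, and the remaining one from $H(\xi,w_*)=h+\eta$.

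Write \eqref{e:map} as $x=\hat x(\xi,w)$, $u=\hat u(\xi,w)$. Differentiating $u(\hat x)=\hat u$ twice with respect to $\xi$ gives
\[
\nabla^2u\,(\partial_ix,\partial_jx)=T\,\partial_i\partial_jw+\text{terms in }(\xi,w,Dw),\qquad T=\hat u_w-\nabla u\cdot\hat x_w .
\]
On the middle piece the matter terms are linear in $\eps(h)$ and $p(h)$. On the other pieces they are analytic or zero, because $|\eta|<\delta$, and we include them in $b_0$. This proves \eqref{e:F} and the form of the symbol.

Finally let $Tv=0$, and let $\dot\eta$ be the variation of $\eta$ caused by the variation $v$ of $w$. Varying the last equation of \eqref{e:map} yields
\[
(1-\kappa-\kappa\,\partial_rH_*)\,\dot\eta=H_u\,Tv=0 .
\]
So $\dot\eta=0$ and $\hat x_wv=0$. Then $Tv=0$ shows that the components $\psi,B$ of $v$ vanish. Since $\partial H/\partial\chi\neq0$, the equation $\dot\eta=0$ gives $v=0$.
\end{proof}

The irregular functions now appear only as known coefficients, and they depend on the single coordinate $h$. The equation of state is never differentiated at a point where it is irregular.

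\section{Spectral expansions for binary systems}\label{s:exp}

We divide space into the cores, the envelopes, a far zone $|\xi|\ge r_{\rm f}$ that surrounds both components, and the remaining central vacuum region. The resolution is an integer $n$. By $Y_n$ we denote the span of the spherical harmonics of degree at most $n$. We also use the points
\[
s_j=2^j-1,\qquad 0\le j\le j_n:=\lceil\log_2(n+1)\rceil ,
\]
the last of which satisfies $s_{j_n}\ge n$.

\subsection{The potentials in the stellar envelope}

Let $y$ denote analytic local coordinates on $S^2$, taken from a finite atlas.

\begin{lemma}\label{l:tang}
The functions $w_*(h,\cdot)$ and $Dw_*(h,\cdot)$ extend holomorphically in $y$, with a radius and a bound that are independent of $h\in I$.
\end{lemma}

\begin{proof}
The coordinates and equation \eqref{e:F} extend slightly beyond $I$, with $\kappa=0$. Take a ball $\mathcal B$ of radius $\rho$ in the coordinates $(h,y)$, centred at a point of the closed envelope. The linearization of $F$ at $w_*$ has continuous leading coefficients, and its other coefficients lie in $L^4$. After scaling $\mathcal B$ to the unit ball, the latter have $L^4$ norm $O(\rho^{1/4})$. Since $W^{2,4}\subset C^1$, the scaled operator tends in norm to its frozen principal part as $\rho\to0$. By lemma \ref{l:map} this is a strongly elliptic operator with constant coefficients, composed with a constant invertible matrix. So for small $\rho$ the linearization is an isomorphism
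\[
W^{2,4}(\mathcal B)\cap W_0^{1,4}(\mathcal B)\to L^4(\mathcal B).
\]

Let $\zeta\in C_c^\infty(\mathcal B)$ equal $1$ on the ball of half the radius. For small $z\in\mathbb R^2$ put
\[
w_z(h,y)=w_*\big(h,\,y+\zeta(h,y)z\big).
\]
This function depends continuously on $z$ in $W^{2,4}$ and has the boundary values of $w_*$. It solves the equation $F_z[w_z]=0$ obtained from \eqref{e:F} by the change of variables. That change leaves $h$ untouched, and hence also the $m_a$ and the three pieces. Therefore $(z,w)\mapsto F_z[w]$ is holomorphic from a neighbourhood of $(0,w_*)$ in $\mathbb C^2\times W^{2,4}$ to $L^4$. By the implicit function theorem, including its uniqueness statement, $z\mapsto w_z$ extends holomorphically with values in $W^{2,4}\subset C^1$. On the smaller ball $w_z(h,y)=w_*(h,y+z)$, which proves the claim there. Compactness completes the proof.
\end{proof}

The coefficient of $\partial_h^2w$ in \eqref{e:F} is invertible. On each piece the vector $U=(h,w_*,\partial_hw_*,\partial_yw_*)$ therefore satisfies a system
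\begin{equation}\label{e:evol}
\partial_hU=\sum_{a=0}^2m_a(h)\,f_a(y,U,\partial_yU),
\end{equation}
with functions $f_a$ that are analytic, and affine in $\partial_yU$. By lemma \ref{l:tang}, the integrated form of \eqref{e:evol} may be differentiated any number of times with respect to $y$. So all $y$-derivatives of $U$ are Lipschitz in $h$, and in particular $D^2w_*$ is bounded.

For a base point $h'$, define the iterated integrals of the equation of state by
\begin{equation}\label{e:iter}
J_\emptyset=1,\qquad J_{a_1\dots a_k}(h)=\int_{h'}^hm_{a_1}(t)\,J_{a_2\dots a_k}(t)\,dt .
\end{equation}
They satisfy $|J_{a_1\dots a_k}|\le(C|h-h'|)^k/k!$.

\begin{lemma}\label{l:chen}
Let $\Phi(y,U,\partial_yU)$ be analytic, and affine in $\partial_yU$. There are constants $C,K$ with the following property. If $h$ and $h'$ lie in the same piece, then along the solution, for every $k$,
\begin{equation}\label{e:chen}
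\Big|\Phi(h,y)-\sum_{l<k}\;\sum_{a_1,\dots,a_l}c_{a_1\dots a_l}(h',y)\,J_{a_1\dots a_l}(h)\Big|\le C\,(K|h-h'|)^k .
\end{equation}
The coefficients are continuous and satisfy $|c_{a_1\dots a_l}|\le CK^l\,l!$.
\end{lemma}

\begin{proof}
On functions of $y$ and finitely many $y$-derivatives of $U$, define
\[
X_a=\sum_\gamma\big(\partial_y^\gamma f_a\big)\cdot\frac{\partial}{\partial(\partial_y^\gamma U)},
\]
where $\partial_y^\gamma f_a$ is the total derivative. By \eqref{e:evol}, every such function $\Psi$ obeys $\partial_h\Psi=\sum_am_aX_a\Psi$ along the solution. Integrating this identity $k$ times produces the sum in \eqref{e:chen}, with
\[
c_{a_1\dots a_l}=(X_{a_l}\cdots X_{a_1}\Phi)(h',y).
\]
The remainder is at most $3^k(C|h-h'|)^k/k!$ times the supremum of all $|c_{a_1\dots a_k}|$ over the piece. It thus suffices to bound the coefficients, uniformly in the base point.

Translate the base point $y$ and the value $U(h',y)$ to zero. The number $c_{a_1\dots a_l}$ is a polynomial, with non-negative coefficients, in the Taylor coefficients of $\Phi$, of the $f_a$ and of $U(h',\cdot)$. Cauchy's estimates and lemma \ref{l:tang} provide convergent majorant series $\hat\Phi$, $\hat f$ and $\hat U_0$ that do not depend on the base point. We can take the same $\hat f$ for all three $f_a$, with $\hat\Phi$ and $\hat f$ affine in the last argument, and with $\hat U_0(0)=0$.

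When the majorants are substituted, the three operators $X_a$ coincide. The polynomial then equals the derivative $\partial_t^l\hat\Phi(y,\hat U,\partial_y\hat U)$ at the origin, where $\hat U$ solves
\[
\partial_t\hat U=\hat f(y,\hat U,\partial_y\hat U),\qquad \hat U(0,y)=\hat U_0(y).
\]
By the Cauchy--Kovalevskaya theorem $\hat U$ is analytic. Hence this derivative is at most $CK^l\,l!$. Enlarging $K$ gives \eqref{e:chen}.
\end{proof}

\subsection{A radial basis for the stellar envelope}\label{s:basis}

For each class of equations of state we define a space $Z_n$ of functions on $I$. No continuity is imposed between the subintervals.
\begin{itemize}
\item[(I)] Subdivide the three pieces at $0$ and at the break points. Let $[0,h_1]$ now denote the subinterval that begins at $0$. On it take the polynomials of degree at most $n$ in $t=(h/h_1)^{1/q}$. On the other subintervals take the polynomials of degree at most $n$ in $h$.
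\item[(II)] Proceed as in (I), except on $[0,h_1]$, where we put $\sigma=\ln(h_1/h)$. Take the polynomials of degree at most $n$ in $\sigma$ on each interval $s_j\le\sigma\le s_{j+1}$ with $j<j_n$, and the constants for $\sigma>s_{j_n}$.
\item[(III)] Let $k=\lceil\sqrt n\,\rceil$. Subdivide each piece into $O(e^k)$ intervals of length at most $e^{-k}$. On each of them take the span of the functions $m_aJ_{a_1\dots a_l}$ with $l<k$, based at the left end point.
\end{itemize}
The radial expansion space is
\[
R_n=\{f\in W^{2,\infty}(I):f''\in Z_n\}.
\]
Its construction involves only $I$, $\delta$ and the equation of state. In the three classes its dimension is
\begin{equation}\label{e:dim}
O(n),\qquad O(n\ln n),\qquad O\big((3e)^{\sqrt n}\big).
\end{equation}

We call a function on the envelope \emph{admissible} if in each chart and on each piece it has the form $\sum_am_a(h)\Phi_a(y,U,\partial_yU)$, with $\Phi_a$ as in lemma \ref{l:chen}. By \eqref{e:evol}, the functions $w_*$, $Dw_*$ and $D^2w_*$ are admissible. So are the coefficients of the linearization of \eqref{e:F} at $w_*$, since they are affine in $(D^2w_*,m_1,m_2)$.

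\begin{proposition}\label{p:env}
Every admissible function lies within $Ce^{-cn}$ of $Z_n\otimes Y_n$ in $L^\infty$. Moreover, there is a function $w_n$ with components in $R_n\otimes Y_n$ such that $|D^k(w_n-w_*)|\le Ce^{-cn}$ for $k\le2$.
\end{proposition}

\begin{proof}
Let $g$ be admissible. By lemma \ref{l:tang} its spherical harmonic coefficients $g_{lm}(h)$ are $O(e^{-cl})$, uniformly in $h$. Factors that are polynomial in $n$ can be absorbed by decreasing $c$. For the first claim it is therefore enough to approximate each $g_{lm}$ from $Z_n$, with a uniform error $Ce^{-cn}$. Integrating \eqref{e:chen} against a normalized harmonic, chart by chart, expands $g_{lm}$ in the functions $m_aJ_{a_1\dots a_k}$. The bounds of lemma \ref{l:chen} are preserved, uniformly in $l$ and $m$.

In class (III) the remainder is at most $C(Ke^{-k})^k\le Ce^{-n/2}$, as required.

In classes (I) and (II), let $h'$ be a point of a closed subinterval at which the $m_a$ of that subinterval are analytic. The integrals \eqref{e:iter} continue holomorphically to a disc about $h'$, with the same bound $(C|h-h'|)^k/k!$. The series thus converges uniformly in a smaller disc, and continues $g_{lm}$ holomorphically with a uniform bound.

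In class (I) the same reasoning applies at $h'=0$ in the variable $t$, if we integrate along rays of the complex $t$-plane. By compactness, $g_{lm}$ is holomorphic and uniformly bounded near each closed subinterval, in the variable used there. Its Chebyshev series converges geometrically.

In class (II) the $m_a$ are holomorphic and bounded in a half plane $\operatorname{Re}\sigma>\sigma_0$, because $|h^\nu|=|h|^\nu$. Integration along rays from $h'=0$ gives $|J_{a_1\dots a_k}|\le(C|h|)^k/k!$ there. So $g_{lm}$ is holomorphic and uniformly bounded in a smaller half plane, and also near the rest of the axis $\sigma\ge0$. This region contains, for every $j$, a Bernstein ellipse about $[s_j,s_{j+1}]$ whose parameter is independent of $j$. The Chebyshev error on these intervals is $Ce^{-cn}$. For $\sigma>s_{j_n}\ge n$, the function $g_{lm}$ differs from a constant by $O(h^{\min(1,\nu)})=O(e^{-cn})$.

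For the second claim, truncate $w_*$ at degree $n$. By lemma \ref{l:tang} and \eqref{e:evol}, the error and its first two derivatives are $O(e^{-cn})$. Then replace the coefficients of $\partial_h^2w_*$ by their approximations from $Z_n$, and integrate twice, starting with the exact values at $h_-$.
\end{proof}

\subsection{Domains for the far zone}

In the far zone we write $\xi=r_{\rm f}\,e^s\omega$, and $D$ stands for $\partial_s$ and $\omega\times\nabla_\omega$. Here $F$ denotes the difference of the two sides of \eqref{e:field}, multiplied by $|\xi|^2$. In terms of $v=u-u_\infty$,
\begin{equation}\label{e:far}
F=\mathcal Pv-\mathcal Q(\omega,v,Dv),\qquad \mathcal P=|\xi|^2P ,
\end{equation}
where $\mathcal Q$ is analytic, and quadratic in $Dv$. The coefficients of $\mathcal P$ are polynomials of degree at most two in $\omega$. The equation is invariant under rotations and under translations of $s$.

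On the shell $s_j\le s\le s_{j+1}$, $j<j_n$, we expand in polynomials of degree at most $n$ in $s$, multiplied by elements of $Y_{n_j}$, where
\[
n_j=\lceil2^{-j}n\rceil+2 .
\]
For $s>s_{j_n}$ we put $w=u_\infty$. As the angular degrees decrease geometrically, all shells together carry $O(n^3)$ unknowns. The next proposition needs no information about logarithmic terms.

\begin{proposition}\label{p:far}
There is a function $w_n$ of this form such that, on the $j$th shell,
\begin{equation}\label{e:farerr}
|D^k(w_n-w_*)|\le Ce^{-5s_j/8}e^{-cn}\qquad(k\le2,\ j<j_n).
\end{equation}
\end{proposition}

\begin{proof}
Let $v=u_*-u_\infty$, and fix a large number $\bar s$. For $z=(z_0,\Theta)$, with $z_0$ a small real number and $\Theta$ a small skew matrix, define
\[
v_z(\tau,\omega)=e^{-\tau\Theta}\,v\big(\bar s+(1+z_0)\tau,\;e^{\tau\Theta}\omega\big),\qquad\tau\ge0 .
\]
The first factor acts on the component $B$ only. By the invariance of \eqref{e:far}, $v_z$ solves the same equation with $\partial_s$ replaced by
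\[
(1+z_0)^{-1}\big(\partial_\tau-(\Theta\omega)\cdot\nabla_\omega+\Theta\big).
\]
The new coefficients are holomorphic in $z$ and independent of $\tau$. The boundary values at $\tau=0$ do not depend on $z$.

We work on the half cylinder $\tau\ge0$, in the spaces $e^{-3\tau/4}W^{2,4}$ and $e^{-3\tau/4}L^4$. Between them, $\mathcal P$ with zero Dirichlet data is an isomorphism. Indeed, it is Fredholm because the decay rate is not an integer, and elements of its kernel and cokernel are solutions of the exterior Dirichlet problem for $P$ that decay like $1/|\xi|$ \cite{LM1985}. Such solutions vanish, by integration by parts. The linearization of \eqref{e:far} at $v_0$ differs from $\mathcal P$ by $O(e^{-\bar s})$, so it is an isomorphism as well. By (A1) and dominated convergence, $z\mapsto v_z$ is continuous in the first space. The implicit function theorem now extends $v_z$ holomorphically to $|z_0|,|\Theta|\le\theta$, for some $0<\theta\le1/8$, with
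\begin{equation}\label{e:vz}
|v_z|\le Ce^{-3\tau/4}.
\end{equation}

For $\Theta=0$ this says that $v$ is holomorphic in $s$ on the disc of radius $\theta\tau$ about $\bar s+\tau$, with the bound \eqref{e:vz}. For large $j$, Chebyshev approximation of the harmonic coefficients on $[s_j,s_{j+1}]$ therefore has the error $Ce^{-3s_j/4}e^{-cn}$, including two derivatives.

Next let $\Theta$ generate the rotations about an arbitrary axis. Then \eqref{e:vz} says that each Cartesian component of $v(\bar s+\tau,\cdot)$ is holomorphic in the azimuth $\varphi$ about this axis for $|\operatorname{Im}\varphi|<\theta\tau$. It is bounded there by $Ce^{\theta\tau-3\tau/4}\le Ce^{-5\tau/8}$. Its scalar product with the harmonic $Y_l^l$ belonging to this axis is thus at most $Ce^{-5\tau/8-\theta\tau l}$. By Schur orthogonality, the mean square of this product over all axes is $\|v^{(l)}\|^2/(2l+1)$, where $v^{(l)}$ is the part of degree $l$. Together with Cauchy's estimate in $z_0$ we obtain
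\[
\|\partial_s^kv^{(l)}(\bar s+\tau)\|_{L^2(S^2)}\le C\sqrt{2l+1}\;e^{-5\tau/8-\theta\tau l}\qquad(k\le2,\ \tau\ge1).
\]
For large $j$ we have $\tau\ge2^{j-1}$ on the $j$th shell, and hence $\tau n_j\ge n/2$. The degrees $l>n_j$ then contribute no more than the right hand side of \eqref{e:farerr}.

On the finitely many remaining shells, $v$ is analytic \cite{Morrey1966} and $n_j\ge cn$. So \eqref{e:farerr} holds there too.
\end{proof}

\subsection{Domains for the cores and the central region}

In the cores and in the central region we put $D=\nabla$, let $F$ be the difference of the two sides of \eqref{e:field}, and use Cartesian polynomials of degree at most $n$. Here $w_*=u_*$ solves an analytic elliptic system. To obtain regularity up to an excision sphere we need the following fact.

\begin{lemma}\label{l:LS}
The conditions \eqref{e:hor}, with either condition on $\chi$, satisfy the complementing condition of \cite{ADN1964} for the operator $P$.
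\end{lemma}

\begin{proof}
We freeze the principal parts on a half space $z>0$ and consider decaying solutions $(\dot\psi,\dot\chi,\dot B)$. By rotation and scaling, their tangential dependence may be taken to be that of $g=e^{ix-z}$. Either condition on $\chi$ gives $\dot\chi=0$. Write $\dot\psi=\psi\phi g$ with a constant $\phi$, and put $b=\chi/\psi^3$. The first condition in \eqref{e:hor} gives $\dot B=-3b\phi g\,e_z$ at $z=0$. The unique decaying solution of $\Delta\dot B+\frac13\nabla\operatorname{div}\dot B=0$ with these values is
\[
\dot B=-3b\phi\left(g\,e_z-\tfrac17z\nabla g\right).
\]
It has $(\LL\dot B)_{zz}=\frac{24}{7}b\phi g$ at $z=0$. The second condition in \eqref{e:hor} becomes $(-4+\frac{12}{7})\phi=0$, so the solution vanishes.
\end{proof}

Solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to an analytic boundary \cite[chapter 6]{Morrey1966}. Hence $u_*$ is analytic in a neighbourhood of the closed cores and of the closed central region. A function analytic near a compact subset of $\mathbb R^3$ is approximated there by polynomials of degree $n$ with error $Ce^{-cn}$ \cite{Siciak1962}. Applying this on a slightly larger union of cubes, and using Markov's inequality, gives the same rate for the derivatives.

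Let $V_n$ be the affine space of all functions described in this section, with no continuity required between subdomains. From now on $w$ includes the parameters $\lambda$. We have
\begin{equation}\label{e:N}
N=\dim V_n=O\big(n^3+n^2\dim R_n\big).
\end{equation}
We use the measure $dV=dh\,d\omega$ in the envelopes, $dV=e^{s/2}ds\,d\omega$ in the far zone and $dV=d^3\xi$ elsewhere. The norm of a variation $v$, with parameter part $\dot\lambda$, is
\[
\|v\|^2=|\dot\lambda|^2+\sum_{\rm subdomains}\int\big(|v|^2+|Dv|^2+|D^2v|^2\big)\,dV ,
\]
where the integrals contain the five field components only.

Let $w_n\in V_n$ be composed of the above approximations and of $\lambda_*$. The $j$th shell has measure $O(e^{s_j})$, so by \eqref{e:farerr} it contributes $Ce^{-s_j/8}e^{-cn}$ to $\|w_n-w_*\|$. By (A1) the region $s>s_{j_n}$ contributes $O(e^{-3n/4})$. Thus
\begin{equation}\label{e:approx}
\|w_n-w_*\|+\max_{k\le2}\|D^k(w_n-w_*)\|_{L^\infty}\le Ce^{-cn}.
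\end{equation}

\section{The numerical scheme}\label{s:scheme}

We impose the equations at gridpoints, in the sense of least squares. On each subdomain define a space $Q_n$ of scalar functions. In an envelope it is $(R_n+R_n'+Z_n)\otimes Y_n$, where $R_n'$ consists of the derivatives of elements of $R_n$. Elsewhere it is the expansion space itself. If $v$ is a difference of elements of $V_n$, the components of $v$, $Dv$ and $D^2v$ lie in $Q_n$.

The gridpoints are the nodes of a quadrature rule for $dV$ that has positive weights and is exact for all products of four elements of $Q_n$. Such rules exist by Tchakaloff's theorem in the form of \cite{BT2006}: for a finite measure and a $d$-dimensional space of integrable functions containing the constants, there is an exact positive rule with at most $d$ nodes, which can be taken in any given set of full measure.

In the envelopes and shells we multiply a radial rule by the usual Gauss product rule on the sphere. In the shells, and in the envelopes of class (I), the radial rules can be Gauss rules too. In an envelope we take the radial nodes inside the subintervals and at Lebesgue points of $\eps$ and $p$. The $L^\infty$ bounds obtained above then hold at the nodes. The number of nodes is of the order \eqref{e:N} in classes (I) and (II), and is bounded by a power of that expression in class (III).

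The residual $\cF[w]$ consists of four parts, and $|\cF[w]|_n^2$ is the sum of their squared norms.
\begin{enumerate}
\item \emph{Field equations.} The function $F[w]$ is measured in $L^2(dV)$, evaluated by the quadrature rule. It vanishes for $s>s_{j_n}$.
\item \emph{Transition conditions.} At each interface, including $s=s_{j_n}$, we take the jump of $w$ in $W^{3/2,2}(S^2)$ and the jump of $\partial_hw$ or $\partial_sw$ in $W^{1/2,2}(S^2)$. In the far zone these norms carry the factor $e^{s/4}$. Since $r_0$ is a polynomial, the jumps lie in $Y_{Cn}$, and their norms are computed exactly from finitely many coefficients.
\item \emph{Excision conditions.} These are evaluated at the nodes of a positive rule on the sphere that is exact up to degree $4n$, and are projected onto $Y_{2n}$ with the discrete scalar product. We use the norm of $W^{3/2,2}$ for conditions without derivatives, and that of $W^{1/2,2}$ for the others.
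\item \emph{Parameter relations.} These are finitely many smooth relations, satisfied by $w_*$, between $\lambda$ and the values of $w$ at fixed interior points of the cores, the envelopes or the central region. They may prescribe $\Omega$, a central enthalpy or the position of a surface point, for example. We use the Euclidean norm.
\end{enumerate}
The discrete problem is treated by the Gauss--Newton iteration
\begin{equation}\label{e:GN}
w^{(k+1)}=\operatorname*{arg\,min}_{w\in V_n}\big|\cF[w^{(k)}]+\cF'[w^{(k)}](w-w^{(k)})\big|_n .
\end{equation}

Let $\cL=\cF'[w_*]$. By $|\cdot|$ we denote the norm of the residual with exact integrals and without the projection. Our last assumption is the usual one for a Newton method.
\begin{itemize}
\item[(A3)] The equation $\cL v=0$ has no solution $v\ne0$ with $\|v\|<\infty$.
\end{itemize}
The mapping introduces no gauge freedom here, because a field variation $v\neq0$ changes the physical potentials by $Tv\neq0$. The parameter relations must, however, fix rotations about the orbital axis and translations along it. The next lemma implies that for \emph{every} solution obeying (A1) and (A2), condition (A3) holds once finitely many suitable values of $\lambda$ and $w$ are prescribed.

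\begin{lemma}\label{l:stab}
The kernel of $\cL$ has finite dimension. If (A3) holds, then for large $n$ all differences $v$ of elements of $V_n$ satisfy
\begin{equation}\label{e:stab}
\|v\|\le C|\cL v|_n,\qquad \sup\big(|v|+|Dv|\big)\le Cn^3\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the second inequality. Every point of a core or of the central region lies in a cube of fixed size that is contained in the closed subdomain. A Legendre expansion on that cube gives the factor $n^3$. In the envelopes and shells, apply the one-dimensional Sobolev inequality to the harmonic coefficients of $v$ and $Dv$. Summation with the addition theorem costs a factor $O(n)$.

Now let $v$ be any variation of finite norm. The differential operator in $\cL$ is elliptic with continuous leading coefficients, by lemma \ref{l:map}. Its other coefficients are bounded, since $D^2w_*$ is. The boundary conditions are complementing, by lemma \ref{l:LS}. At infinity the operator tends to $\mathcal P$, and our norm corresponds to the non-integer decay rate $1/4$. For $v$ without jumps, the estimates of \cite{ADN1964,LM1985} therefore give
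\[
\|v\|\le C\big(|\cL v|+|\dot\lambda|+\|v\|_{L^2(|\xi|<C)}\big).
\]
The same holds for $v$ with jumps. To see this, remove the jumps by subtracting one-sided $W^{2,2}$ extensions supported near the interfaces. Their norms are bounded by the norms of the jumps. The constant is independent of $n$, since the far interfaces are at least a unit apart in $s$. By Rellich's theorem the kernel has finite dimension. Under (A3) the usual compactness argument removes the last two terms for $v$ without jumps, and subtracting the extensions again gives
\begin{equation}\label{e:cont}
\|v\|\le C|\cL v|
\end{equation}
in general.

It remains to pass to the discrete norm. Form an operator $\tilde\cL$ by replacing each coefficient of the linearized field equations by an element of $Q_n$, with an error that is uniformly $o(1)$ as $n\to\infty$. In the envelopes this is possible by proposition \ref{p:env}, and in the cores and the central region by the Weierstrass theorem. In the shells, the coefficients of $\mathcal P$ already lie in $Q_n$, and the others are continuous and $O(e^{-s})$. The latter can be dropped on distant shells and approximated on the finitely many others. On the excision sphere we replace the analytic coefficients by elements of $Y_n$, with an error $O(e^{-cn})$ in $C^2$.

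Let $v$ be a difference of elements of $V_n$. By exactness of the rules, $|\tilde\cL v|_n=|\tilde\cL v|$. We claim that
\[
|(\cL-\tilde\cL)v|+|(\cL-\tilde\cL)v|_n=o(1)\,\|v\| .
\]
For the field equations this holds because the weights are positive and the rules integrate $|v|^2+|Dv|^2+|D^2v|^2$ exactly. On the excision sphere we use the trace theorem for the first norm. The second norm is at most $Cn^{3/2}$ times the maximum over the nodes, and so contributes $O(n^{9/2}e^{-cn})\|v\|$. The claim and \eqref{e:cont} give the first inequality in \eqref{e:stab}.
\end{proof}

\begin{theorem}\label{t:main}
Assume (A1)--(A3), and let $r_0$ be as in lemma \ref{l:map}. There are constants $c$, $C$ and $n_0$ with the following property. If $n\ge n_0$ and $w^{(0)}\in V_n$ satisfies $\|w^{(0)}-w_*\|\le n^{-9}$, then the iterates \eqref{e:GN} are uniquely defined. For all $k\ge\log_2n$,
\begin{equation}\label{e:main}
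\|w^{(k)}-w_*\|+\sup\big(|w^{(k)}-w_*|+|D(w^{(k)}-w_*)|\big)\le Ce^{-cn}.
\end{equation}
The same bound holds for the error of $u$ and $\nabla u$ at each physical point, and for the error of the stellar surfaces. In terms of the number $N$ of unknowns, the errors are bounded by \eqref{e:rates}.
\end{theorem}

\begin{proof}
\emph{Consistency.} Since $F[w_*]=0$, the function $F[w_n]$ is bounded pointwise by $C\sum_{k\le2}|D^k(w_n-w_*)|$. The quadrature weights of a subdomain add up to its measure. So \eqref{e:farerr} and \eqref{e:approx} bound the first part of the residual. The jumps of $w_n$ are those of $w_n-w_*$, and are bounded by the trace theorem. The other two parts are bounded by $Cn^{3/2}$ times the maximum norms in \eqref{e:approx}. Likewise, the coefficients of $\cF'[w_n]$ and $\cL$ differ by $O(e^{-cn})$. Hence
\begin{equation}\label{e:cons}
|\cF[w_n]|_n\le Ce^{-cn},\qquad |(\cF'[w_n]-\cL)v|_n\le Ce^{-cn}\|v\| .
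\end{equation}

\emph{Second derivatives.} Let $\mathcal U$ be the ball $\|w-w_n\|\le2n^{-9}$ in $V_n$. By \eqref{e:approx} and \eqref{e:stab}, its elements are uniformly close to $w_*$ in $C^1$ on each subdomain, so $\cF$ is defined on $\mathcal U$. Write $[v]_k=\sum_{i\le k}|D^iv|$, and add $|\dot\lambda|$ outside the far zone. In the far zone the equations do not contain $\lambda$. Since $F$ is affine in $D^2w$,
\[
|F''[w](v,\tilde v)|\le C\Big([v]_1[\tilde v]_2+[v]_2[\tilde v]_1+[v]_1[\tilde v]_1\,[w-w_n]_2\Big).
\]
We estimate the factors $[\,\cdot\,]_1$ by \eqref{e:stab}, and the factors $[\,\cdot\,]_2$ by exactness of the quadrature. This gives $Cn^3\|v\|\|\tilde v\|$. The excision conditions give $Cn^{3/2}n^6\|v\|\|\tilde v\|$, the parameter relations give at most $Cn^6\|v\|\|\tilde v\|$, and the transition conditions are affine. Therefore
\begin{equation}\label{e:second}
|\cF''[w](v,\tilde v)|_n\le Cn^8\|v\|\|\tilde v\|\qquad(w\in\mathcal U).
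\end{equation}
By \eqref{e:cons} and \eqref{e:second}, $|(\cF'[w]-\cL)v|_n\le Cn^{-1}\|v\|$ on $\mathcal U$. For large $n$, lemma \ref{l:stab} then gives
\begin{equation}\label{e:stab2}
\|v\|\le C|\cF'[w]v|_n\qquad(w\in\mathcal U).
\end{equation}

\emph{Iteration.} By \eqref{e:approx}, $w^{(0)}\in\mathcal U$. Suppose that $w^{(k)}\in\mathcal U$, and put $d_k=\|w^{(k)}-w_n\|$. By \eqref{e:stab2} the minimizer in \eqref{e:GN} is unique. By Taylor's formula, the expression to be minimized is at most $C(e^{-cn}+n^8d_k^2)$ at $w=w_n$, and so also at $w=w^{(k+1)}$. Subtracting the two linearized residuals and using \eqref{e:stab2}, we find
\[
d_{k+1}\le C_1\big(e^{-cn}+n^8d_k^2\big)
\]
with a fixed constant $C_1$. For large $n$ this keeps $w^{(k+1)}$ in $\mathcal U$. The numbers $t_k=2C_1n^8d_k$ satisfy $t_0\le\frac12$ and
\[
t_{k+1}\le\max\big(t_k^2,\;4C_1^2n^8e^{-cn}\big).
\]
By induction $t_k\le\max(2^{-2^k},4C_1^2n^8e^{-cn})$, which is exponentially small once $2^k\ge n$. Now \eqref{e:approx} and \eqref{e:stab} give \eqref{e:main}.

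By \eqref{e:map} and \eqref{e:main}, the computed functions $x(\xi)$ and $u(x(\xi))$ are exponentially close to the exact ones, in $C^1$ on each subdomain. In particular this holds for the surfaces $h=0$, and the computed map $\xi\mapsto x$ is a diffeomorphism. Since $D^2w_*$ is bounded, $\nabla u_*$ is Lipschitz, and the bound carries over to equal physical points. Finally, \eqref{e:dim} and \eqref{e:N} give $N\le Cn^3$, $N\le Cn^3\ln n$ and $N\le e^{C\sqrt n}$ in the three classes. This proves \eqref{e:rates}.
\end{proof}

A starting guess is needed at only one sufficiently large resolution. Indeed, project the result for $n$ orthogonally onto $V_{2n}$. By \eqref{e:approx} and \eqref{e:main}, the projection lies within $Ce^{-cn}\le(2n)^{-9}$ of $w_*$, and can start the next iteration. In classes (I) and (II), an accuracy $e^{-n}$ is thus reached by solving a number of linear least-squares problems whose count and size are polynomial in $n$.

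\section{Examples of equations of state}\label{s:ex}

A polytrope with rest mass density $\rho_0$ has $p=K\rho_0^{1+1/\nu}$, $\eps=\rho_0+\nu p$ and
\[
\rho_0=\left(\frac{e^H-1}{(\nu+1)K}\right)^{\nu}.
\]
Both $\eps$ and $p$ are products of $H^\nu$ and an analytic function. The polytrope is therefore in class (I) if $\nu$ is rational, and in class (II) for every $\nu>0$. For $\nu=3/2$, for instance, the radial functions below the surface are polynomials in $\sqrt h$. If the denominator of $\nu$ is large, one can use the basis (II), which does not depend on $\nu$.

On the inner segments of a piecewise polytrope the density is bounded away from zero. There $\eps$ and $p$ are analytic in $H$ whatever the exponents, so only the outermost index decides the class. The same is true for a finite table that is interpolated by splines and continued to zero density by a polytrope. A first order phase transition is a jump of $\eps$ at one value of $H$, and a self-bound star has such a jump at $H=0$. Both are covered, provided that the break points lie in the envelope. Class (III) admits in addition infinitely many jumps, which may even be dense in an interval.

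None of the proofs uses the number of components. In particular, (A1) and (A2) hold for a static spherical star of finite radius, written in isotropic coordinates, if its equation of state is bounded, non-negative, and analytic and positive near the central enthalpy.

We finally compare \eqref{e:rates} with surface-fitted Chebyshev--Fourier expansions such as those of \cite{Ansorg2007}. Their loss of accuracy at the surface is well known \cite{BGM1998,AKM2003}. The following bound shows that it persists even if the surface is known exactly and the coefficients are chosen optimally.

\begin{proposition}
Let $u_*$ satisfy (A1) and (A2), and let the equation of state near $H=0$ be a polytrope of non-integer index $\nu$. Consider a closed coordinate box inside the star, with smooth regular coordinates and with one face on the stellar surface. Suppose that for all $n$ the potentials $u_*$ can be approximated on the box, with uniform error $O(n^{-\gamma})$, by polynomials of degree $n$ in each coordinate (trigonometric in a periodic coordinate). Then $\gamma\le2\lceil\nu\rceil+4$.
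\end{proposition}

\begin{proof}
Put $k=\lceil\nu\rceil+2$ and suppose that $\gamma>2k$. The difference of the approximations of degrees $2^{j+1}$ and $2^j$ is $O(2^{-j\gamma})$. By the inequalities of Markov and Bernstein, its $C^k$ norm is $O(2^{j(2k-\gamma)})$. These bounds are summable, so $u_*$ is of class $C^k$ on the closed box. The first equation in \eqref{e:field} then shows that $E$ is of class $C^{\lceil\nu\rceil}$ up to the surface. But $\nabla H_*\ne0$ there, so along an inward normal $E$ is asymptotic to a positive multiple of $d^{\,\nu}$, where $d$ is the distance from the surface. For non-integer $\nu$ this contradicts Taylor's theorem.
\end{proof}

For $\nu=3/2$, for example, such an expansion with $N\sim n^3$ coefficients cannot have an error $O(N^{-a})$ for any $a>8/3$. For the same binary, theorem \ref{t:main} gives the error $O(e^{-cN^{1/3}})$.

\end{document}
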